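\documentclass[final]{siamltex}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\XX}{\mathbb{X}}
\renewcommand{\SS}{\mathcal{S}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\ub}{\underline{u}}
\newcommand{\Vin}{V^{\rm in}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{Rem}[theorem]{Remark}

\title{The sharp time of validity of the shallow water model for a two-fluid system with a free surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We justify the two-layer shallow water model with a free surface, without surface tension and without assuming that the full Euler system has solutions. For analytic data, in any dimension and over an uneven bottom, solutions exist on a time interval independent of the shallowness parameter $\mu$, of length $\sim1/\epsilon$ for amplitude $\epsilon$, and the error is $O(\mu t)$. Near a uniform shear flow we determine the exact time of validity on the torus. For radius of analyticity $\sigma$, density ratio $\gamma$ and a small velocity jump $U$, it equals $(1+\gamma)\sigma/(\sqrt\gamma\,U)$. Analyticity cannot be dropped, even where the model is hyperbolic. For periodic data the approximation fails in every Gevrey class of order greater than one, and for decaying data it fails in Sobolev spaces of high order with any fixed loss of derivatives.
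\end{abstract}

\begin{keywords}
Internal waves, free surface, shallow water limit, Kelvin--Helmholtz instability, analytic solutions.
\end{keywords}

\begin{AMS}
76B55, 35Q35, 35A10, 76E17.
\end{AMS}

\section{Introduction}
\subsection{General settings}
This paper concerns long gravity waves in two superposed layers of ideal fluid, lying between a fixed bottom and a free surface. Each layer has constant density and carries a potential flow. There is no surface tension.

Duch\^ene~\cite{D10} derived a hierarchy of models for this system in the limit where the shallowness parameter $\mu$ tends to zero. He proved that the shallow water/shallow water model approximates the full Euler system with an error $O(\mu)$, for a flat bottom and under a condition ensuring hyperbolicity (see also Monjarret~\cite{Mon}). His theorem \emph{assumes} that the full system has solutions which are bounded in Sobolev spaces, uniformly in $\mu$. The same assumption is made over long times in~\cite{D12}, and for higher order models with a rigid lid by Duch\^ene and Iguchi~\cite{DI}. The obstacle is the Kelvin--Helmholtz instability, which makes the full system ill-posed in Sobolev spaces~\cite{ITT,KL}; see Fradin~\cite{Fr} for a recent discussion. Lannes~\cite{L13} removed the assumption for a rigid lid by adding surface tension. The lack of such a result for a free surface is pointed out in~\cite{D14}.

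For analytic data and fixed parameters, local existence for interface problems goes back to~\cite{SSBF,SS}. For one layer, the shallow water limit was justified in analytic classes by Ovsyannikov and by Kano and Nishida~\cite{KN}, and Alazard, Burq and Zuily~\cite{ABZ} propagated analyticity up to times of order $1/\epsilon$. To our recollection, a chapter by Makarenko in~\cite{Ovs} treats plane two-layer flows in analytic classes. We could not consult it, and we claim no novelty for our short time result in the plane case.

We remove the existence assumption for analytic data, and then determine how far this can be done.
\begin{enumerate}
\item For analytic data of any size, in any dimension and over an analytic bottom, the full system has a solution on a time interval independent of $\mu$, and the error is $O(\mu t)$. Hyperbolicity is not needed (Theorem~\ref{T1}). For amplitude $\epsilon$ the time is of order $1/\epsilon$ (Theorem~\ref{T2}), and this order is optimal.
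\item For small perturbations of a uniform shear flow, with radius of analyticity $\sigma$, the approximation holds up to any time $T<\sigma/\Lambda$ (Theorem~\ref{T3}). On the torus it fails at any time $T>\sigma/\Lambda$ (Theorem~\ref{T4}). The speed $\Lambda$ is read from the dispersion relation, and is explicit for small shear.
\item Without its assumption of uniform bounds, the theorem of~\cite{D10} is false. On the torus, data tending to a hyperbolic constant state in every Gevrey class produce an error of order one and a singularity, in vanishing time (Theorem~\ref{T4}). For decaying data, a fixed proportion of the derivatives is lost near every analytic state with nonzero shear (Theorem~\ref{T5}).
\end{enumerate}
The negative results concern the unique analytic solution issuing from the given data. They do not exclude that a smooth solution of the model is a limit of other, specially prepared, solutions of the full system. We leave that question open.

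The strategy is to write the full system as $\partial_tV=AF_\mu(V)$, where $A$ has order one and $F_\mu$ is holomorphic and translation invariant on a Hilbert space, uniformly in $\mu$. A single fixed point argument, a variant of the abstract Cauchy--Kovalevskaya theorem~\cite{Ni} which keeps the exact linear speed, then gives both bounds on the time. Several ideas are borrowed. Regularizing changes of variables are taken from~\cite{L05}. Solutions whose radius of analyticity is linear in time are due to Duchon and Robert~\cite{DR} (see also~\cite{BSW}), and they were used to produce singularities there and by Caflisch and Orellana~\cite{CO}. Rescaling an instability to disprove a singular limit is an idea of Grenier~\cite{Gr}, used for continuous stratifications in~\cite{BCE}. Following a growing wave packet by analytic estimates is in the spirit of M\'etivier~\cite{Me}.

The rest of this section presents the equations and their dispersion relation. Section~\ref{S2} studies $F_\mu$. Section~\ref{S3} contains the convergence results, and Section~\ref{S4} the counterexamples. The elliptic estimates are proved in the Appendix.

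\subsection{Notation}
The horizontal variable $X$ lies in $\XX=\RR^d$ or $\TT^d=(\RR/2\pi\ZZ)^d$, with $d\ge1$, and $k$ is the dual variable. We fix the density ratio $\gamma\in(0,1)$, the depth ratio $\delta>0$ and an integer $s>d/2+1$. Constants, including those implied by $\lesssim$, never depend on $\mu\in[0,1]$. The norms $|\cdot|$, $|\cdot|_1$, $|\cdot|_\infty$ on $\RR^d$ are the usual ones. With $D=-i\nabla$, we set
\[
A:=|D|_1,\qquad \omega:=1+\sqrt\mu|D|,\qquad T_y:=e^{y\cdot D},\qquad [f]_\sigma:=|e^{\sigma A}f|_{L^2}.
\]
If $[f]_\sigma<\infty$, then $f$ is holomorphic for $|\Im X|_\infty<\sigma$. Any number of derivatives can be absorbed by decreasing $\sigma$. The multiplier $A^{-1}\nabla$ is bounded, and we let it vanish on constants.

\subsection{The basic equations}
We use the dimensionless variables of~\cite{D10}, with the amplitude parameters absorbed in the unknowns. The surface $\Gamma_1$, the interface $\Gamma_2$ and the bottom are the graphs of $1+\zeta_1$, $\zeta_2$ and $-1/\delta+b$. The layers have depths
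\[
h_1=1+\zeta_1-\zeta_2,\qquad h_2=1/\delta+\zeta_2-b .
\]
The potentials $\phi_1$ (above) and $\phi_2$ (below) satisfy $\mu\Delta\phi_i+\partial_z^2\phi_i=0$. The normal velocity vanishes at the bottom and is continuous across $\Gamma_2$. The velocities are determined by
\[
u_1:=\nabla(\phi_1|_{\Gamma_1}),\qquad u_2:=\nabla\big(\phi_2|_{\Gamma_2}+\gamma\phi_1|_{\Gamma_1}-\gamma\phi_1|_{\Gamma_2}\big).
\]
We allow uniform currents: $u_i=\ub_i+v_i$, where $\ub_i\in\RR^d$ and $v_i=\nabla\chi_i\in L^2(\XX)$ is a gradient. The setting of~\cite{D10} is $\XX=\RR^d$, $\ub=0$.

Let $q_i$ be the vertical integral of $\nabla\phi_i$ across layer $i$. Denote by $B_1$, $B_+$, $B_-$ the quantity
\[
\tfrac12|\nabla(\phi_i|_{\Gamma_j})|^2-\tfrac1{2\mu}(1+\mu|\nabla\zeta_j|^2)(\partial_z\phi_i)^2|_{\Gamma_j}
\]
for $(i,j)=(1,1)$, $(1,2)$, $(2,2)$ respectively. The kinematic conditions and Bernoulli's law give the full Euler system
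\begin{equation}\label{Euler}
\left\{\begin{array}{l}
\partial_t\zeta_1+\nabla\cdot(q_1+q_2)=0,\qquad \partial_t\zeta_2+\nabla\cdot q_2=0,\\
\partial_tu_1+\nabla(\zeta_1+B_1)=0,\\
\partial_tu_2+\nabla\big(\gamma\zeta_1+(1-\gamma)\zeta_2+B_-+\gamma B_1-\gamma B_+\big)=0.
\end{array}\right.
\end{equation}
The shallow water/shallow water model, which we regard as the case $\mu=0$, is \eqref{Euler} with
\begin{equation}\label{SW}
q_i=h_iu_i,\qquad B_1=B_+=\tfrac12|u_1|^2,\qquad B_-=\tfrac12|u_2|^2 .
\end{equation}
We treat $b$ as an unknown with $\partial_tb=0$, and put $\zeta=(\zeta_1,\zeta_2)$, $\eta=(\zeta,b)$, $v=(v_1,v_2)$, $V=(\eta,v)$. Writing $\nabla=A\,A^{-1}\nabla$, both systems take the form
\begin{equation}\label{eq}
\partial_tV=AF_\mu(V),\qquad \mu\in[0,1].
\end{equation}
An \emph{analytic solution} is a real solution which is continuous in time for some norm $[\cdot]_\sigma$, $\sigma>0$, and satisfies $\inf h_i>0$.

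\subsection{The linearized equation}\label{lin}
Linearize \eqref{Euler} around a flow with constant depths $h_i$ and velocities $\ub_i$, and seek perturbations proportional to $e^{i(k\cdot X-c|k|t)}$ which leave the bottom flat. Put $e=k/|k|$, $\kappa=\sqrt\mu|k|$ and $a_i=\ub_i\cdot e$. The kinematic conditions $\partial_z\phi_i=-i\mu|k|(c-a_i)\zeta_j$ on $\Gamma_j$ determine the potentials, so every eigenmode has $\zeta\ne0$. Bernoulli's law then reads
\begin{equation}\label{disp}
\big((c-a_1)^2K_1+(c-a_2)^2K_2\big)\zeta=\kappa^{-1}G\zeta,
\end{equation}
where $G=\mathrm{diag}(\gamma,1-\gamma)$, $K_2=\mathrm{diag}(0,\coth\kappa h_2)$ and
\[
K_1=\frac{\gamma}{\sinh\kappa h_1}\begin{pmatrix}\cosh\kappa h_1&-1\\-1&\cosh\kappa h_1\end{pmatrix}.
\]
The speeds $c$ are the roots of a real quartic. They extend continuously to $\kappa\in[0,\infty]$, the limiting equations being
\begin{align}
\big((c-a_1)^2-h_1\big)\big((c-a_2)^2-h_2\big)&=\gamma h_1h_2&&(\kappa=0),\label{k0}\\
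(c-a_1)^2\big(\gamma(c-a_1)^2+(c-a_2)^2\big)&=0&&(\kappa=\infty).\label{kinf}
\end{align}
Equation \eqref{k0} is the dispersion relation of the model.

Take now $h_1=1$ and $h_2=1/\delta$. We call $\ub$ \emph{hyperbolic} if the roots of \eqref{k0} are real for all $e$. This holds for small shear, since they are real and simple when $a_1=a_2$. We define
\[
\Lambda:=\sup\big\{\Im c/|e|_1:\ |e|=1,\ \kappa>0,\ c\text{ a root of \eqref{disp}}\big\},\qquad U:=|\ub_1-\ub_2|_\infty .
\]

\begin{lemma}\label{Lam}
One has $\frac{\sqrt\gamma}{1+\gamma}U\le\Lambda\le\frac12U$. The first inequality is an equality if $U$ is small enough, depending on $\gamma,\delta,d$.
\end{lemma}
\begin{proof}
The lower bound follows from \eqref{kinf}, with $e$ a coordinate vector. Let $c$ be a root with $\Im c>0$, normalize $|\zeta|=1$, and set $m_i=\zeta^*K_i\zeta\geq0$ and $a=a_1-a_2$. Multiplying \eqref{disp} by $\zeta^*$ shows that $\Re c$ lies between $a_1$ and $a_2$, and that
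\begin{equation}\label{Imc}
(\Im c)^2=\frac{m_1m_2\,a^2}{(m_1+m_2)^2}-\frac{\zeta^*G\zeta}{\kappa(m_1+m_2)}\le\frac{m_1m_2\,a^2}{(m_1+m_2)^2}-\frac{c_0}{1+\kappa}
\end{equation}
for some $c_0>0$. Since $|a|\le U|e|_1$, the upper bound follows.

Suppose that $a$ is small and $\Im c>\sqrt\gamma|a|/(1+\gamma)$. Then $\kappa\ge1$ by \eqref{Imc}. The number $x=(c-a_1)^2$ satisfies $|x|\le2a^2$ and $\mathrm{dist}(x,\RR_+)\ge(\Im c)^2\gtrsim a^2$. The first row of \eqref{disp} is $(x\coth\kappa-1/\kappa)\zeta_1=x\zeta_2/\sinh\kappa$, so $|\zeta_1|\lesssim e^{-\kappa}$. Hence $m_1-\gamma$ and $m_2-1$ are exponentially small in $\kappa$, and \eqref{Imc} gives
\[
(\Im c)^2\le\frac{\gamma a^2}{(1+\gamma)^2}+\frac{Ca^2-c_0}{1+\kappa}.
\]
This is a contradiction.
\end{proof}

\section{Uniform estimates of the operators}\label{S2}
Let $E^\mu$ be the space of complex $V=(\eta,v)$, with $v_1,v_2$ gradients, normed by
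\[
\|V\|^2:=|\omega\eta|_{H^s}^2+|v|_{H^s}^2 .
\]
Given $R\ge1$ and $0<h\le\min(1,1/\delta)$, let $\KK$ be the set of real $\eta$ with $|\eta|_{H^{2s+3}}\le R$ and $h_1,h_2\ge h$. It contains $0$. For $r>0$ we put
\[
\OO^\mu:=\Big\{V\in E^\mu:\ \inf_{\eta_*\in\KK}|\omega(\eta-\eta_*)|_{H^s}<r,\quad |v|_{H^s}<R\Big\}.
\]

\subsection{Flattening of the domain}
Let $\SS=\XX\times(-1,1)$, $\SS_1=\XX\times(0,1)$ and $\SS_2=\XX\times(-1,0)$. With $(z_1,z_2,z_3)=(1,0,-1)$ and a small $\vartheta>0$ depending on $R,h$, set
\[
\Theta_j:=\exp\big(-\vartheta^2(z-z_j)^2\mu|D|^2\big).
\]
We map $\SS_i$ onto layer $i$ by $(X,z)\mapsto(X,Z)$, and lift the boundary data by $\phi^L$, where
\[
\begin{array}{lll}
Z=z(1+\Theta_1\zeta_1)+(1-z)\Theta_2\zeta_2,&\phi^L=\Theta_1\chi_1&\text{in }\SS_1,\\
Z=(1+z)\Theta_2\zeta_2+z(1/\delta-\Theta_3b),&\phi^L=\Theta_2\chi_2+\gamma(\Theta_1-\Theta_2)\chi_1&\text{in }\SS_2.
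\end{array}
\]
Let $J=\partial_zZ$, $p=\sqrt\mu\nabla Z$ and $\bD=(\nabla,\mu^{-1/2}\partial_z)$. Let $\rho=\gamma$ in $\SS_1$ and $\rho=1$ in $\SS_2$. By the definition of $u_1$ and $u_2$, the gradient $\bD\phi_i$ of the flattened potential is
\begin{equation}\label{g}
\bg=(g_X,g_z)=(\ub_i,0)+\bD\phi^L+\rho^{-1}\bw ,
\end{equation}
where $\bw$ belongs to $\mathcal G:=\{\bD\Phi:\Phi\in H^1(\SS),\ \Phi|_{z=1}=0\}$, a closed subspace of $L^2(\SS)^{d+1}$. In particular,
\begin{equation}\label{curl}
\partial_zg_X=\sqrt\mu\nabla g_z\ \text{ in }\SS_i,\qquad g_X(1)=u_1,\qquad g_X(0^-)-\gamma g_X(0^+)=u_2-\gamma u_1 .
\end{equation}
The scaled vertical and horizontal velocities are $\mathsf w=g_z/J$ and $\mathsf u=g_X-p\mathsf w$. The flux is
\[
\bj=(j_X,j_z):=(J\mathsf u,\mathsf w-p\cdot\mathsf u)=P\bg,\qquad P:=\begin{pmatrix}JI_d&-p\\-p^T&(1+p\cdot p)/J\end{pmatrix}.
\]
Underlined symbols denote values at $V=0$. The elliptic problem says that $\bj-\underline\bj$ is orthogonal to $\mathcal G$, that is,
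\begin{equation}\label{div}
\sqrt\mu\nabla\cdot j_X+\partial_zj_z=0\ \text{ in }\SS,\qquad j_z(-1)=0 .
\end{equation}
Finally, $q_i$ is the vertical integral of $j_X$ in $\SS_i$, and $B_1$, $B_\pm$ are the traces at $z=1$, $0^\pm$ of $\frac12g_X\cdot g_X-\frac12(1+p\cdot p)\mathsf w^2$. These formulas make sense for complex $V$.

By a \emph{weighted space} we mean a Hilbert space of functions on $\XX$, such as $H^s$ or $E^\mu$, whose norm is a weighted $L^2$ norm of the Fourier transform. A map between weighted spaces is \emph{admissible} if it is holomorphic and Lipschitz on a bounded open set, and if this set and the map are invariant under translations and complex conjugation.

\begin{proposition}\label{P1}
There are $r\in(0,1]$ and $C$, depending on $R$ and $h$, such that the following holds for $\mu\in[0,1]$ and $|\ub|\le R$.

{\rm(i)} Real elements of $\OO^\mu$ satisfy $h_i\ge h/2$. The map $F_\mu:\OO^\mu\to E^\mu$ is admissible and $F_\mu(0)=0$. Its Lipschitz constant and its second differential are bounded by $C$. For $\mu>0$ the same holds, uniformly in $z$, for the maps from $V$ to the traces in $H^s$ of $\bg-\underline\bg$, $\bj-\underline\bj$, $\mathsf u-\ub_i$ and $\mathsf w$ at height $z$.

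{\rm(ii)} The $\zeta$-components of $F_\mu$ have the form $\mathcal Q[\eta]u$, linear in $u=(\ub,v)$. If $|\omega\eta|_{H^s}<r$ and $a\in\{1/2,1\}$, then, with $\|u\|:=|\ub|+|v|_{H^s}$,
\[
\big|\omega^a(d\mathcal Q[\eta]\dot\eta)u\big|_{H^s}\le C\|u\|\,|\omega^a\dot\eta|_{H^s},
\]
and each $B\in\{B_1,B_\pm\}$ satisfies $|dB(V)\dot V|_{H^s}\le C\|u\|\,|\dot v|_{H^s}+C\|u\|^2|\omega\dot\eta|_{H^s}$.
\end{proposition}

The proof is given in Appendix~\ref{App}.

\subsection{Passage to analytic norms}
For a weighted space $E$ and $\OO\subset E$, we write $\|V\|_\sigma=\|e^{\sigma A}V\|$, denote the corresponding space by $E_\sigma$, and set
\[
\OO_\sigma:=\{V\in E_\sigma:\ T_yV\in\OO\text{ for all }y\in[-\sigma,\sigma]^d\}.
\]
Note that $\|T_yV\|\le\|V\|_\sigma$ for such $y$.

\begin{lemma}\label{transfer}
Let $N$ be admissible on $\OO$, with Lipschitz constant $\ell$. For $\sigma\ge0$, $V,V'\in\OO_\sigma$ and $y\in[-\sigma,\sigma]^d$, one has $N(T_yV)=T_yN(V)$ and
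\[
\|N(V)-N(V')\|_\sigma\le C_d\ell\|V-V'\|_\sigma,\qquad\|A^{1/2}N(V)\|_\sigma\le C_d\ell\|A^{1/2}V\|_\sigma,
\]
where $C_d$ depends only on $d$.
\end{lemma}
\begin{proof}
After projection on a bounded set of frequencies, $N(T_yV)$ and $T_yN(V)$ are continuous for $|\Re y|_\infty\le\sigma$ and holomorphic inside. They agree for imaginary $y$, where $T_y$ is a translation, hence everywhere. The first estimate follows from $\|f\|_\sigma^2\le\sum_{y\in\{\pm\sigma\}^d}\|T_yf\|^2$. For the second, apply the first with $V'=T_{ia}V$, $a\in\RR^d$, and use that $\int_{\RR^d}|e^{ia\cdot k}-1|^2|a|^{-d-1}da$ is a constant multiple of $|k|$.
\end{proof}

\subsection{Asymptotic expansion}
\begin{proposition}\label{cons}
For $0<\beta\le\sigma$ and $V\in\OO^\mu_\sigma$, one has
\[
\big|e^{(\sigma-\beta)A}A\big(F_\mu(V)-F_0(V)\big)\big|_{H^s}\le C_\beta\,\mu\,[V]_\sigma .
\]
\end{proposition}
\begin{proof}
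Write $f=O(\mu^a)$ if $\sup_z[f]_{\sigma-\beta}\le C_\beta\mu^a[V]_\sigma$ for every $\beta\in(0,\sigma]$. Since $[V]_\sigma$ is bounded on $\OO^\mu_\sigma$, this notation is compatible with products, with $\nabla$ and with integration in $z$.

By Lemma~\ref{transfer}, the four fields of Proposition~\ref{P1}(i) are $O(1)$. By definition, $J-h_i=O(\mu)$ and $p=O(\sqrt\mu)$. Now \eqref{div} gives $j_z=O(\sqrt\mu)$, so that $\mathsf w=j_z+p\cdot\mathsf u$ and $g_z=J\mathsf w$ are $O(\sqrt\mu)$. Then \eqref{curl} gives $\partial_zg_X=O(\mu)$ and $g_X-u_i=O(\mu)$ in $\SS_i$. Hence $\mathsf u-u_i$ and $j_X-h_iu_i$ are $O(\mu)$, and \eqref{SW} holds up to $O(\mu)$.
\end{proof}

\section{Convergence results}\label{S3}
The results of this section rest on the following lemma.

\begin{lemma}\label{CK}
Let $E$ be a weighted space and let $N:\OO\to E$ be admissible, with Lipschitz constant $\ell$. Let $M$ be a bounded matrix Fourier multiplier on $E$, preserving real functions, with
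\[
\|e^{\tau M(k)}\|\le C_0e^{\alpha\tau}\qquad\text{for all }k\text{ and }\tau\ge0,
\]
in the norm of $E$ at frequency $k$, where $\alpha\ge0$. Let $\nu\ge2C_dC_0\ell$ be positive, $K=\alpha+\nu$, and $\sigma(t)=\sigma_0-Kt$ for $0\le t\le T\le\sigma_0/K$. Consider
\begin{equation}\label{abs}
\partial_tV=A\big(MV+N(V)\big).
\end{equation}

{\rm(i)} Let $\varrho:=2C_dC_0^2\ell\nu^{-1}\|\Vin\|_{\sigma_0}$. Assume that, for each $t$, $\OO_{\sigma(t)}$ contains the closed ball of $E_{\sigma(t)}$ with center $e^{tAM}\Vin$ and radius $\varrho$. Then \eqref{abs} has a solution with datum $\Vin$ which lies in these balls, and $e^{\sigma(t)A}V(t)$ is continuous in $E$. The solution depends holomorphically on $\Vin$, is real if $\Vin$ is, and satisfies
\[
\|V(t)\|_{\sigma(t)}\le2C_0\|\Vin\|_{\sigma_0}.
\]
The assumption holds if $\OO$ is a ball centered at $0$ of radius greater than $2C_0\|\Vin\|_{\sigma_0}$.

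{\rm(ii)} Let $V(t),V'(t)\in\OO_{\sigma(t)}$, where $V$ solves \eqref{abs} and $V'$ solves it with a source term $f$. Then, for $\beta>0$,
\[
\|V'(t)-V(t)\|_{\sigma(t)-\beta}\le C_0\Big(1+\frac{\sigma_0}\beta\Big)\Big(\|V'(0)-V(0)\|_{\sigma_0}+\int_0^t\|f(t')\|_{\sigma(t')}dt'\Big).
\]
\end{lemma}
\begin{proof}
For $W=e^{\sigma(t)A}V$, the equation reads $W=W^{\rm lin}+\mathcal D\mathcal N(W)$, where
\[
W^{\rm lin}=e^{tA(M-K)}W(0),\qquad\mathcal DH=\int_0^te^{(t-t')A(M-K)}AH(t')\,dt',
\]
and $\mathcal N(W)=e^{\sigma(t)A}N(e^{-\sigma(t)A}W)$. At frequency $k$, the semigroup is bounded by $C_0e^{-\nu|k|_1t}$. Young's and the Cauchy--Schwarz inequalities in time give
\begin{equation}\label{max}
\begin{gathered}
\|\mathcal DH\|_{L^2_tE}\le\frac{C_0}\nu\|H\|_{L^2_tE},\qquad\|\mathcal DH\|_{L^\infty_tE}\le\frac{C_0}{\sqrt\nu}\|A^{1/2}H\|_{L^2_tE},\\
\|A^{1/2}W^{\rm lin}\|_{L^2_tE}\le\frac{C_0}{\sqrt\nu}\|W(0)\|.
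\end{gathered}
\end{equation}
The set of $W$ such that
\[
\|W-W^{\rm lin}\|_{L^\infty_tE}\le\varrho,\qquad\|A^{1/2}W\|_{L^2_tE}\le2C_0\nu^{-1/2}\|W(0)\|
\]
is closed in $L^2_tE$. By \eqref{max} and the second estimate of Lemma~\ref{transfer}, it is preserved by $W\mapsto W^{\rm lin}+\mathcal D\mathcal N(W)$. By the first estimate, this map is a contraction of ratio $1/2$ in $L^2_tE$. The fixed point is continuous in time by dominated convergence in $k$. Reality and holomorphic dependence pass to the limit from the iterates starting at $W^{\rm lin}$. Since $\varrho\le C_0\|\Vin\|_{\sigma_0}$, (i) follows.

For (ii), let $I$ be the last factor in the estimate. Then
\[
W'-W=H+\mathcal D\big(\mathcal N(W')-\mathcal N(W)\big),
\]
with $\|H\|\le C_0I$ on $[0,t]$. Thus $\|W'-W\|_{L^2(0,t;E)}\le2C_0\sqrt t\,I$. Using $Ae^{-\beta A}\le1/\beta$ in the same identity gives
\[
\|e^{-\beta A}(W'-W)(t)\|\le C_0I(1+2C_dC_0\ell t/\beta),
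\]
and $2C_dC_0\ell t\le\nu t\le\sigma_0$.
\end{proof}

In each proof below we apply (i) to \eqref{eq} for all $\mu\in[0,1]$, with the same constants. The domain used for $\mu$ will be contained in $\OO^\mu$ and in the domain used for $\mu=0$. Call $V^\mu$ the solution with datum $\Vin$. It solves the model with the source $A(F_\mu-F_0)(V^\mu)$. Proposition~\ref{cons} and (ii), with initial radius $\sigma_0-\beta$, therefore give
\begin{equation}\label{err}
[V^\mu(t)-V^0(t)]_{\sigma(t)-2\beta}\le C_\beta\,\mu t\,\sup_{t'\le t}[V^\mu(t')]_{\sigma(t')}
\end{equation}
as long as $\sigma(t)\ge2\beta$. In the statements below, data are real.

\begin{theorem}\label{T1}
Let $\sigma,R_0,h>0$. There are $\sigma',T,C>0$ such that, if $|\ub|+[\Vin]_\sigma\le R_0$ and $h_1,h_2\ge h$ initially, then for every $\mu\in[0,1]$ equation \eqref{eq} has a unique analytic solution $V^\mu$ on $[0,T]$ with datum $\Vin$. It satisfies
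\[
[V^\mu(t)]_{\sigma'}\le C,\qquad[V^\mu(t)-V^0(t)]_{\sigma'}\le C\mu t .
\]
\end{theorem}
\begin{proof}
Decrease $h$ if necessary, and apply Proposition~\ref{P1} with a constant
\[
R\ge1+|\ub|+|\eta^{\rm in}|_{H^{2s+3}}+\|\Vin\|_{\sigma/2}
\]
depending only on $R_0$ and $\sigma$. Choose $\sigma_0\le\sigma/2$ so small that $\|T_y\Vin-\Vin\|\le r/4$ for $|y|_\infty\le\sigma_0$. Apply Lemma~\ref{CK} with $M=0$, $\alpha=0$, $N=F_\mu$ and $\OO=\OO^\mu$. We take $\nu=K$ so large that $\varrho\le r/4$ for all data of norm at most $R$. This gives the solution on $[0,\sigma_0/(2K)]$, and \eqref{err} gives the error.

If two analytic solutions agree at a time $t_0$, construct $\OO^\mu$ from their common value. For $t$ near $t_0$, both lie in $\OO^\mu_{\sigma_1}$ for some $\sigma_1>0$. They agree shortly after $t_0$ by Lemma~\ref{CK}(ii). This proves uniqueness.
\end{proof}

\begin{Rem}\label{nearby}
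Let $0<\sigma_1\le\sigma_0$. The same proof applies to every complex datum within distance $r/4$ of $\Vin$ in $E^\mu_{\sigma_1}$. It gives a solution in $\OO^\mu_{\sigma_1-Kt}$ for $t\le\sigma_1/K$.
\end{Rem}

To reach times of order $1/\epsilon$, the space $E^\mu$ must be modified, because the linear flow is not bounded on it uniformly in time. The energy norm does not have this defect, but it does not control the slopes. We use a norm between the two.

\begin{theorem}\label{T2}
Let $0<\sigma'<\sigma$. There are $\epsilon_0,T,C>0$ such that, if $|\ub|+[\Vin]_\sigma\le\epsilon\le\epsilon_0$, then for every $\mu\in[0,1]$ the solution $V^\mu$ exists on $[0,T/\epsilon]$, and
\[
[V^\mu(t)]_{\sigma'}\le C\epsilon,\qquad[V^\mu(t)-V^0(t)]_{\sigma'}\le C\epsilon\mu t .
\]
\end{theorem}
\begin{proof}
For $\theta\in(0,1]$ we use the norm
\[
\|V\|_*^2=|m\eta|_{H^s}^2+|v|_{H^s}^2,\qquad m:=(\omega+\theta^2\omega^2)^{1/2}.
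\]
Let $M$ be the differential $dF_\mu(0)$ computed for $\ub=0$, and let $N=F_\mu-M$.

\emph{The linear part.} Consider $\partial_tV=AMV$ at a fixed frequency $k$. The component $b$ is constant and decoupled. Let
\[
\mathcal P=\gamma|\hat\zeta_1|^2+(1-\gamma)|\hat\zeta_2|^2,\qquad\mathcal T=\int_{-1}^1\rho\,\underline P\hat\bg\cdot\overline{\hat\bg}\,dz .
\]
Since $j_z(z_j)=\sqrt\mu\,\partial_t\zeta_j$, Green's formula gives
\[
\partial_t\mathcal T=2\Re\big(\gamma\,\partial_t\hat\zeta_1\,\overline{\partial_t\hat\chi_1}+\partial_t\hat\zeta_2\,\overline{\partial_t(\hat\chi_2-\gamma\hat\chi_1)}\big)=-\partial_t\mathcal P .
\]
Moreover $\omega\mathcal T\approx|\hat v|^2$. The upper bound follows from \eqref{lift} and the Lax--Milgram estimate at frequency $k$. The lower bound follows from \eqref{curl}, which implies $\sup_z|\hat g_X|^2\lesssim\omega\int|\hat\bg|^2dz$. Also $|\partial_t\hat\zeta|\lesssim|k|(\mathcal T/\omega)^{1/2}$ by \eqref{flux}. For $\mu=0$ these facts hold with $\mathcal T=\gamma|\hat v_1|^2+|\hat v_2|^2/\delta$.

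Thus $\mathcal E:=\omega(\mathcal P+\mathcal T)+\theta^2\omega^2\mathcal P$ is comparable to $m^2|\hat\zeta|^2+|\hat v|^2$, and
\[
\partial_t\mathcal E=\theta^2\omega^2\partial_t\mathcal P\lesssim\theta|k|\,(\theta\omega|\hat\zeta|)(\omega\mathcal T)^{1/2}\lesssim\theta|k|\,\mathcal E .
\]
So $M$ satisfies the hypothesis of Lemma~\ref{CK}, with $\alpha\lesssim\theta$ and $C_0$ independent of $\theta$.

\emph{The nonlinear part.} Let $\sigma_0=(\sigma+\sigma')/2$. Then $\|e^{\sigma_0A}\Vin\|_*\le C_1\epsilon$, with $C_1$ independent of $\theta$. Let $\OO$ be the ball $\|V\|_*<3C_0C_1\epsilon$, and choose $\theta=3C_0C_1\epsilon/r$, with $r$ from Proposition~\ref{P1}. On $\OO$ we have $|\omega\eta|_{H^s}<r$ and $\|u\|\lesssim\epsilon$.

The $\zeta$-components of $N$ are $(\mathcal Q[\eta]-\mathcal Q[0])u$, and the $v$-components consist of the terms $A^{-1}\nabla B$. Since $m\approx\omega^{1/2}+\theta\omega$, Proposition~\ref{P1}(ii) gives
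\[
\|dN(V)\dot V\|_*\lesssim\epsilon|m\dot\eta|_{H^s}+(|m\eta|_{H^s}+\epsilon)|\dot v|_{H^s}+\epsilon^2|\omega\dot\eta|_{H^s}\lesssim(\epsilon+\epsilon^2/\theta)\|\dot V\|_* .
\]
Hence $\ell\lesssim\epsilon$, and Lemma~\ref{CK} applies with $K\lesssim\epsilon$. We conclude by \eqref{err}.
\end{proof}

\begin{Rem}
In place of $u_2$, the papers~\cite{D10,D12} use $\nabla(\phi_2|_{\Gamma_2})=g_X(0^-)$. Up to a constant this is an admissible function of $V$, and it differs from $u_2$ by $O(\mu)$. Time derivatives are bounded by means of \eqref{eq}. For analytic data, Theorems~\ref{T1} and~\ref{T2} thus provide the uniformly bounded solutions whose existence is assumed there, including on the time scale $1/\epsilon$ of the Boussinesq/Boussinesq regime.
\end{Rem}

\begin{theorem}\label{T3}
Let $\ub$ be arbitrary, and let $T,\sigma,\sigma'>0$ satisfy $\sigma'+\Lambda T<\sigma$. There are $\epsilon_0,C>0$ such that, if $[\Vin]_\sigma\le\epsilon_0$, then for every $\mu\in[0,1]$ the solution $V^\mu$ exists on $[0,T]$, and
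\[
[V^\mu(t)]_{\sigma'}\le C[\Vin]_\sigma,\qquad[V^\mu(t)-V^0(t)]_{\sigma'}\le C\mu t\,[\Vin]_\sigma .
\]
\end{theorem}
\begin{proof}
Take $E=E^\mu$, $M=dF_\mu(0)$ and $N=F_\mu-M$. By Proposition~\ref{P1}, the matrices $M(k)$ are bounded uniformly in $k$ and $\mu$. By \S\ref{lin}, their eigenvalues are the numbers $-ic/|e|_1$, together with $0$, which comes from $b$. All have real part at most $\Lambda$.

By Cramer's rule, the resolvents are uniformly bounded at distance at least $\beta>0$ from the spectrum. Cauchy's formula then gives $\|e^{\tau M(k)}\|\le C_0e^{(\Lambda+\beta)\tau}$, with $C_0$ depending on $\beta$. On a ball of small radius $r'$ centered at $0$, the Lipschitz constant of $N$ is $O(r')$. So Lemma~\ref{CK} applies to small data, with $\nu=\beta$, $K=\Lambda+2\beta$ and $\sigma_0=\sigma-\beta$. Take $\beta$ so small that $\sigma(T)-2\beta\ge\sigma'$, and use \eqref{err}.
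\end{proof}

\begin{Rem}\label{hyp}
If $\ub$ is hyperbolic and $\mu=0$, this proof works with any $K>0$. Small data in $E^0_{\sigma_0}$ then give solutions of the model with $\|V^0(t)\|\le2C_0\|\Vin\|_{\sigma_0}$ for $t\le\sigma_0/K$. Neither $C_0$ nor the smallness condition depends on $\sigma_0$.
\end{Rem}

\section{Limits of the approximation}\label{S4}
\subsection{Periodic waves}
In this subsection $\XX=\TT^d$ and $\ub_1\ne\ub_2$, so that $\Lambda>0$. We first construct one solution which leaves the uniform flow at $t=-\infty$.

\begin{proposition}\label{DR}
Let $0<\alpha_0<\Lambda$. There are $\mu_0\in(0,1]$, $\alpha>\alpha_0$ and a real solution $V\in C((-\infty,0];E^{\mu_0})$ of \eqref{eq} for $\mu=\mu_0$, with $b=0$ and zero mean, such that
\[
\sup_{t\le0}\|V(t)\|_{\alpha|t|}<\infty,\qquad\zeta(0)\ne0 .
\]
If $\alpha_0<\sqrt\gamma\,U/(1+\gamma)$, one can require in addition that $AV(0)\notin E^{\mu_0}$.
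\end{proposition}
\begin{proof}
The roots of \eqref{disp} are continuous in $e$, and rational directions are dense. So there are $k_0\in\ZZ^d\setminus\{0\}$ and $\mu_0\in(0,1]$ such that $M(k_0)$, where $M=dF_{\mu_0}(0)$, has an eigenvalue $\lambda_0$ with $\Re\lambda_0>\alpha_0$. Let $E\subset E^{\mu_0}$ be the space of $V$ with $b=0$ and frequencies in $k_0\ZZ\setminus\{0\}$. It is preserved by $F_{\mu_0}$, which commutes with translations and takes values of zero mean. On $E$ we have $A\ge1$.

By \eqref{kinf}, the real parts of the eigenvalues of $M(jk_0)$, $j\ne0$, have finitely many accumulation points. Choose $\alpha\in(\alpha_0,\Re\lambda_0)$ at a distance at least $2\nu>0$ from all of them. Let $\Pi(k)$ be the spectral projector of $M(k)$ for the half-plane $\Re\lambda>\alpha$. Cramer's rule and Cauchy's formula give
\[
\|e^{\tau(M-\alpha)}(1-\Pi)\|+\|e^{-\tau(M-\alpha)}\Pi\|\le C_0e^{-\nu\tau},\qquad\tau\ge0 .
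\]
Let $\sigma(t)=-\alpha t$, $W=e^{\sigma(t)A}V$ and $N=F_{\mu_0}-M$. For a real $W_0=\Pi W_0$, we solve $W=e^{tA(M-\alpha)}W_0+\mathcal D\mathcal N(W)$ on $(-\infty,0]$, where now
\[
\mathcal DH=\int_{-\infty}^te^{(t-t')A(M-\alpha)}(1-\Pi)AH\,dt'-\int_t^0e^{(t-t')A(M-\alpha)}\Pi AH\,dt' .
\]
The kernel is bounded by $C_0|k|_1e^{-\nu|k|_1|t-t'|}$, so \eqref{max} holds with $2C_0$ in place of $C_0$. The constants in Lemma~\ref{transfer} do not depend on $\sigma$. For small $W_0$, the fixed point argument of Lemma~\ref{CK} therefore applies, with $\OO$ the ball of radius $4C_0\|W_0\|$ and $\ell\lesssim\|W_0\|$. It gives a small, bounded, continuous and real $W$, with
\[
V(0)=W_0+O(\|W_0\|^2),\qquad\Pi V(0)=W_0 .
\]
Take $W_0=aW_1+a^2W_2$, where $W_1$ is the real part of the eigenmode for $\lambda_0$, and $W_2\in\Pi E$ is real. Eigenmodes have $\zeta\ne0$, so $\zeta(0)\ne0$ for small $a>0$.

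For the last claim, take $k_0$ along a coordinate axis for which $|a_1-a_2|=U$, take $\sqrt{\mu_0}|k_0|$ large, and take $\alpha<\sqrt\gamma\,U/(1+\gamma)$. By \eqref{kinf}, $\Pi(jk_0)\ne0$ for all large $j$. We can thus choose $W_2$ with $AW_2\notin E$. As $\Pi$ is bounded, $AV(0)\notin E$.
\end{proof}

\begin{theorem}\label{T4}
Let $\XX=\TT^d$ and $\ub_1\ne\ub_2$. In each of the following two cases there are $c>0$, a sequence $\mu_n\to0$, and solutions $V_n$ of the full Euler system with $\mu=\mu_n$ and $b=0$, with the stated properties.

{\rm(i)} Let $\sigma>0$ and $T>\sigma/\Lambda$. The solutions are analytic on $[0,T]$, and
\[
[V_n(0)]_\sigma\lesssim e^{-c/\sqrt{\mu_n}},\qquad|\zeta_n(T)|_{L^2}\ge c .
\]

{\rm(ii)} Let $w:\ZZ^d\to[0,\infty)$ satisfy $w(k)=o(|k|)$. There are times $T_n\to0$ such that $V_n\in C([0,T_n];H^s)$ is analytic on compact subintervals of $[0,T_n)$, and
\[
|e^{w(D)}V_n(0)|_{L^2}\to0,\qquad|\zeta_n(T_n)|_{L^2}\ge c,\qquad\lim_{t\uparrow T_n}|V_n(t)|_{H^{s+2}}=\infty .
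\]

If $\ub$ is hyperbolic, the solutions of the model with the same data tend to $0$ in $H^s$, uniformly on $[0,T]$, respectively on $[0,T_n]$.
\end{theorem}
\begin{proof}
If $V$ solves \eqref{Euler} for $\mu_0$, then $V(nt,nX)$ solves it for $\mu_n=\mu_0/n^2$, with the potentials $n^{-1}\phi_i(nt,nX,z)$. This scaling preserves the $L^2(\TT^d)$ norm.

(i) Take $V$ from Proposition~\ref{DR} with $\alpha_0=\sigma/T$, and take $t_0<0$ with $\zeta(t_0)\ne0$. Put $V_n(t,X)=V(t_0+n(t-T),nX)$. Then $|\zeta_n(T)|_{L^2}=|\zeta(t_0)|_{L^2}$. Since $V$ has zero mean,
\[
[V_n(0)]_\sigma=[V(t_0-nT)]_{n\sigma}\lesssim e^{-n(\alpha T-\sigma)} .
\]

(ii) Take $V$ with $AV(0)\notin E^{\mu_0}$. Then $V(0)\notin H^{s+2}$, so $|V(t)|_{H^{s+2}}\to\infty$ as $t\uparrow0$, by weak compactness. Put
\[
T_n=n^{-1/2}+\frac2\alpha\sup_{|k|_1\ge n}\frac{w(k)}{|k|_1},\qquad V_n(t,X)=V(n(t-T_n),nX).
\]
The frequencies of $V_n$ satisfy $|k|_1\ge n$, hence $w(k)\le\alpha T_n|k|_1/2$. Moreover,
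\[
|e^{\alpha T_nA/2}V_n(0)|_{H^s}\lesssim n^se^{-\alpha nT_n/2}\to0 .
\]

The last statement follows from Remark~\ref{hyp}. We use $\sigma_0=\sigma/2$, $K=\sigma/(2T)$ in case (i), and $\sigma_0=\alpha T_n/2$, $K=\alpha/2$ in case (ii).
\end{proof}

\begin{Rem}
Theorems~\ref{T3} and~\ref{T4}(i) show that the time of validity on the torus is exactly $\sigma/\Lambda$. For small shear it equals $(1+\gamma)\sigma/(\sqrt\gamma\,U)$, by Lemma~\ref{Lam}. Taking $U$ of order $\epsilon$ shows that the time scale of Theorem~\ref{T2} is optimal. The choice $w(k)=|k|/\log(2+|k|)$ in (ii) covers all Gevrey classes of order greater than one.
\end{Rem}

\subsection{Decaying waves}
We return to the setting of~\cite{D10}.

\begin{theorem}\label{T5}
Let $\XX=\RR^d$ and $\ub=0$. Let $\Vin$ be as in Theorem~\ref{T1}, with $u_1\not\equiv u_2$. There is $c\in(0,1)$ with the following property. For every large $N$ and all small $\mu$, there is an analytic solution $\tilde V^\mu$ of the full Euler system, over the same bottom, on an interval $[0,t_\mu]$, such that, as $\mu\to0$,
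\[
t_\mu\to0,\qquad|\tilde V^\mu(0)-\Vin|_{H^N}\to0,\qquad|\tilde V^\mu(t_\mu)|_{H^{(1-c)N}}\to\infty .
\]
\end{theorem}

If $\Vin$ satisfies the hypotheses of~\cite[\S3]{D10}, the model is symmetrizable, and its solutions with these data remain bounded in $H^N$ on a fixed time interval. So, whatever $m$ is, a bound on the data in $H^{N}$ does not imply a bounded error in $H^{N-m}$ once $N$ is large.

\begin{proof}
Let $V^\mu$, $\sigma_0$ and $K$ be as in the proof of Theorem~\ref{T1}.

\emph{Step 1. A wave packet.} Linearize the system with $\mu=1$ around a uniform flow $(h_i,u_i)$. A perturbation $e^{i\xi\cdot X}Y$ of $(\zeta_1,\zeta_2,\chi_1,\chi_2)$ solves $\partial_tY=\mathsf MY$, where the $4\times4$ matrix $\mathsf M$ is smooth in $(h_i,u_i)$. Let $\mathsf M(X)$ be its value at $\Vin(X)$. By \eqref{kinf} we can fix $\xi\neq0$ so that
\[
\lambda:=\sup_X\max\Re\,\mathrm{spec}\,\mathsf M(X)>0 .
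\]
The spectrum becomes imaginary as $|X|\to\infty$, so the supremum is attained at some $X_0$. Let $Y_0$ be a corresponding eigenvector. We put
\[
k_\mu=\frac\xi{\sqrt\mu},\qquad t=\sqrt\mu\,\tau,\qquad\tau_\mu=\frac{N|\log\mu|}{16K|\xi|_1},\qquad t_\mu=\sqrt\mu\,\tau_\mu .
\]
From now on, implied constants may depend on $N$. Let $\dot V=(\dot\zeta,0,\sqrt\mu\nabla\dot\chi)$ solve the equation linearized around $V^\mu$, with
\[
(\dot\zeta,\dot\chi)=e^{ik_\mu\cdot X}Y(\tau,X),\qquad Y(0,X)=e^{-|X-X_0|^2}Y_0 .
\]
Precisely, $\dot V=\partial_aV_a|_{a=0}$, where $V_a$ is the solution of Remark~\ref{nearby} with datum $\Vin+a\dot V(0)$, and $\dot\chi$ is obtained by integrating the linearized Bernoulli laws in time. For $|y|_\infty,\sigma_1\le\sigma_0$,
\begin{equation}\label{packet}
\|T_y\dot V(0)\|_{\sigma_1}\lesssim\mu^{-s/2}e^{y\cdot k_\mu+\sigma_1|k_\mu|_1}.
\end{equation}

\emph{Step 2. The amplitude varies slowly.} Let $|y|_\infty\le\sigma_0/2$. For small $\mu$, and then small $a$, both $T_yV_a$ and $T_yV^\mu$ solve \eqref{eq} and lie in $\OO^\mu_{\sigma_0/4}$ on $[0,t_\mu]$. Apply Lemma~\ref{CK}(ii) to them, with initial radius $2Kt_\mu$ and $\beta=Kt_\mu$. Dividing by $a$, letting $a\to0$ and using \eqref{packet}, we get
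\[
\|T_y\dot V(t)\|\le\mu^{-C}e^{y\cdot k_\mu}.
\]
A bound of the same form follows for $|T_y\dot\chi|_{L^2}$, since the maps $B$ are admissible. Hence $[Y]_{\sigma_0/2}\le\mu^{-C}$. Splitting the frequencies at a large multiple of $|\log\mu|$, we obtain, for each fixed $n$,
\begin{equation}\label{slow}
|Y|_{H^n}\lesssim|\log\mu|^n|Y|_{L^2}+1\qquad(0\le\tau\le\tau_\mu).
\end{equation}

\emph{Step 3. Freezing the coefficients.} We claim that, for some fixed $n$,
\begin{equation}\label{ode}
|\partial_\tau Y-\mathsf M(X)Y|_{L^2}\lesssim\sqrt\mu\,(1+\tau)|Y|_{H^n}.
\end{equation}
Let $\|f\|_\flat$ be the $L^2(\SS_1\cup\SS_2)$ norm of $(f,\sqrt\mu\nabla f,\partial_zf)$. It controls the traces of $f$ in $L^2$. Write $f\simeq f_0$ if
\[
\|f-e^{ik_\mu\cdot X}f_0\|_\flat\lesssim\sqrt\mu|Y|_{H^n}.
\]
By the proof of Proposition~\ref{cons} and by \eqref{div}, the fields $J$, $p$, $\bg$ of $V^\mu(t)$ equal $h_i$, $0$, $(u_i,0)$ up to $O(\sqrt\mu)$ in $W^{1,\infty}(\SS_i)$. Let $P_0=\mathrm{diag}(h_iI_d,1/h_i)$.

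The variations $\dot J$, $\dot p$, $\bD\dot\phi^L$ are obtained from $e^{ik_\mu\cdot X}Y$ by multipliers $\mathsf m(z,\sqrt\mu D)$, where $\mathsf m$ is smooth with polynomially bounded derivatives. By Taylor's formula they are $\simeq\mathsf m(z,\xi)Y$. Thus
\[
\bff:=\dot P\bg+P\bD\dot\phi^L\simeq\bff_0,
\]
where $\bff_0(X,\cdot)$ is the corresponding term for the uniform flow $V^\mu(t,X)$ and the perturbation $Y(X)$. Let $\Phi_0(X,\cdot)$ solve the elliptic problem for that flow. That is, $\Phi_0(1)=0$, and $\bj_0:=\bff_0+\rho^{-1}P_0(i\xi\Phi_0,\partial_z\Phi_0)$ satisfies $i\xi\cdot j_{0,X}+\partial_zj_{0,z}=0$ and $j_{0,z}(-1)=0$. The function $\Phi_0$ is linear in $Y(X)$, with coefficients smooth in each strip. Put
\[
\bw_1=\bD\big(\sqrt\mu\,e^{ik_\mu\cdot X}\Phi_0\big),\qquad\bj_1=e^{ik_\mu\cdot X}\Big(j_{0,X},\ j_{0,z}-\sqrt\mu\int_{-1}^z\nabla\cdot j_{0,X}\Big).
\]
Then $\bw_1\in\mathcal G$ and $\bw_1\simeq(i\xi\Phi_0,\partial_z\Phi_0)$, while $\bj_1$ satisfies \eqref{div} and $\bj_1\simeq\bj_0$. With the solution operator $\cR$ for $P$, defined in \eqref{R}, we have $\dot\bw=\cR\bff$, and therefore
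\[
\dot\bw-\bw_1=\cR(\bff+\rho^{-1}P\bw_1-\bj_1),\qquad\bff+\rho^{-1}P\bw_1-\bj_1\simeq0 .
\]
The operator $\cR$ is bounded for $\|\cdot\|_\flat$. Indeed, $P$ is real, coercive and bounded in $W^{1,\infty}(\SS_i)$, so we can differentiate once in $X$, and \eqref{dz} gives the vertical derivatives. So $\dot\bg$ and $\dot\bj$ are $\simeq$ their values for the uniform flow.

Now $\partial_\tau\dot\zeta_j=\dot j_z(z_j)$, and $\partial_\tau\dot\chi$ is a linear combination of $\dot\zeta$ and the $\dot B$. Taking traces proves \eqref{ode} with $\mathsf M$ evaluated at $V^\mu(t,X)$. This matrix differs from $\mathsf M(X)$ by $O(\sqrt\mu\,\tau)$, which proves the claim.

\emph{Step 4. Growth.} Unitary triangularization gives $\|e^{\tau\mathsf M(X)}\|\lesssim(1+\tau)^3e^{\lambda\tau}$. By \eqref{slow}, \eqref{ode} and Gronwall's lemma,
\[
Y(\tau)=e^{\tau\mathsf M}Y(0)+O(\mu^{1/4}e^{\lambda\tau})\quad\text{in }L^2,\qquad\tau\le\tau_\mu .
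\]
By Duhamel's formula, $\|e^{\tau\mathsf M(X)}-e^{\tau\mathsf M(X_0)}\|\lesssim|X-X_0|(1+\tau)^7e^{\lambda\tau}$. Hence $|e^{\tau_\mu\mathsf M}Y(0)|\gtrsim e^{\lambda\tau_\mu}$ on a ball of radius $\gtrsim\tau_\mu^{-7}$. With $c_1=\lambda/(16K|\xi|_1)$, we get $|Y(\tau_\mu)|_{L^2}\gtrsim\mu^{1/2-c_1N}$.

Let $\Pi_\mu$ be the projection on the frequencies $|k-k_\mu|\le|k_\mu|/2$. By Step 2, $(1-\Pi_\mu)(\dot\zeta,\dot\chi)$ is exponentially small. The opposite ball is disjoint from this one, and $\sqrt\mu|k|\approx1$ on both. Therefore
\[
|\Pi_\mu\Re\dot V(t_\mu)|_{L^2}\gtrsim\mu^{1/2-c_1N}.
\]

\emph{Step 5. The nonlinear solution.} Let $\tilde V_a$ have datum $\Vin+a\Re\dot V(0)$. By \eqref{packet} and Remark~\ref{nearby} with $\sigma_1=2Kt_\mu$, it exists on $[0,t_\mu]$, is bounded in $E^\mu$ and is holomorphic in $a$, for $|a|\le a_0\approx\mu^{s/2+N/8}$. Cauchy's estimate gives
\[
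\tilde V_a=V^\mu+a\Re\dot V+O(|a|^2/a_0^2)\quad\text{in }E^\mu .
\]
Take $a=\mu^{(N+1)/2}$ and $\tilde V^\mu=\tilde V_a$. Then $|\tilde V^\mu(0)-\Vin|_{H^N}\lesssim\sqrt\mu$, and $a^2/a_0^2\lesssim a$ if $N\ge4s$. With $c=\min(c_1,1/2)$ and $N>2/c$, we obtain
\[
|\tilde V^\mu(t_\mu)-V^\mu(t_\mu)|_{H^{(1-c)N}}\gtrsim\mu^{-(1-c)N/2}\,a\,\mu^{1/2-c_1N}\ge\mu^{1-cN/2}\to\infty .
\]
Since $V^\mu$ is bounded in every Sobolev space, the theorem follows.
\end{proof}

\appendix
\section{Proof of Proposition~\ref{P1}}\label{App}
For $\mu=0$, the fluxes \eqref{SW} are polynomial and $H^s$ is an algebra, so the statements are immediate. Let $\mu>0$.

\paragraph{Step 1} \emph{An algebra on the strip.} With $\partial_z$ taken separately in $\SS_1$ and $\SS_2$, set
\[
\|f\|_{\cY^a}=\|\omega^af\|_{L^2_zH^s},\qquad\|f\|_\cX=\|f\|_{\cY^{1/2}}+\|\partial_zf\|_{\cY^{-1/2}} .
\]
On each strip, $\sup_z|\hat f|^2\le\int(|\hat f|^2+2|\hat f||\partial_z\hat f|)\,dz$. Hence $\cX\subset C_zH^s$ on each closed strip, uniformly in $\mu$.

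The weights $\omega^{\pm1/2}(1+|k|)^s$ are increasing and doubling in $|k|$, hence subadditive up to a constant. Also $|\hat f|_{L^1}\lesssim|\omega^{-1/2}f|_{H^s}$, because $s-1/2>d/2$. Therefore
\begin{align*}
|\omega^{1/2}(fg)|_{H^s}&\lesssim|\omega^{1/2}f|_{H^s}|g|_{H^s}+|f|_{H^s}|\omega^{1/2}g|_{H^s},\\
|\omega^{-1/2}(fg)|_{H^s}&\lesssim|f|_{H^s}|\omega^{-1/2}g|_{H^s}.
\end{align*}
So $\cX$ is an algebra, and it acts on $\cY^0$ by multiplication, with uniform constants.

\paragraph{Step 2} \emph{The multipliers.} Treating $\sqrt\mu|k|\le1$ and $\sqrt\mu|k|\ge1$ separately, we find, for fixed $\vartheta$,
\[
\int_{-1}^1|\Theta_j|^2dz\lesssim\omega^{-1},\qquad\int_{-1}^1|\partial_z^n\Theta_j|^2dz\lesssim\mu|k|^2\omega^{2n-3}\quad(n=1,2).
\]
Thus the linear maps $\eta\mapsto(J-\underline J,p)$ and $v\mapsto\bD\phi^L$ satisfy
\begin{gather}
\|(J-\underline J,p)\|_\cX\lesssim|\omega\eta|_{H^s},\qquad\|(J-\underline J,p)\|_{\cY^0}\lesssim|\omega^{1/2}\eta|_{H^s},\label{Jp}\\
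\|\bD\phi^L\|_\cX\lesssim|v|_{H^s},\qquad\omega\int|\widehat{\bD\phi^L}|^2dz\lesssim|\hat v|^2 .\label{lift}
\end{gather}
Moreover $|\Theta_j-1|+|\partial_z\Theta_j|\le C\vartheta|k|$, with $C$ absolute. We can therefore fix $\vartheta$ so that $J_*\ge h/2$ for all $\eta_*\in\KK$, where a star denotes values at $\eta_*$. The matrices $P_*$ are then uniformly positive definite. By Moser's estimates, $P_*$, $1/J_*$ and $1/(P_*)_{zz}$ differ from their values at $\eta=0$ by functions bounded in $W^{1,\infty}_zH^{2s+1}$, hence in $\cX$ and in $L^\infty_zW^{s+1,\infty}$.

\paragraph{Step 3} \emph{The elliptic problem at a reference state.} Define $\bw=\cR\bff$ by
\begin{equation}\label{R}
\bw\in\mathcal G,\qquad\bj':=\rho^{-1}P\bw+\bff\ \perp\ \mathcal G .
\end{equation}
For $P=P_*$, the Lax--Milgram theorem shows that $\cR_*$ is well defined and uniformly bounded on $L^2$. By horizontal difference quotients and induction, it is uniformly bounded on $L^2_zH^n$ for $n\le s+1$. It is thus bounded on $\cY^0$ and $\cY^1$, and by interpolation on $\cY^{1/2}$. So is multiplication by $P_*$. In each strip we have
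\begin{equation}\label{dz}
\partial_zw_X=\sqrt\mu\nabla w_z,\qquad\partial_zj'_z=-\sqrt\mu\nabla\cdot j'_X,\qquad w_z=\frac{\rho(j'_z-f_z)-P_{zX}w_X}{P_{zz}} .
\end{equation}
If $\bff\in\cX$, the first two identities bound $w_X$ and $j'_z$ in $\cX$. The third then bounds $w_z$, by Step 1. Hence $\cR_*$ is uniformly bounded on $\cX$.

\paragraph{Step 4} \emph{Complex perturbations.} Let $|\omega(\eta-\eta_*)|_{H^s}<2r$, with $r$ small. For real $\eta$ we have $h_i\ge h/2$ and $J\ge h/4$, so the flattening is a diffeomorphism. By \eqref{Jp} and a Neumann series for $1/J$, the matrix $P$ is holomorphic in $\eta$, and $\|P-P_*\|_\cX\lesssim r$.

Problem \eqref{R} is equivalent to $\bw=\cR_*(\bff+\rho^{-1}(P-P_*)\bw)$. A second Neumann series shows that it is uniquely solvable in $L^2$, and that $\cR$ is holomorphic in $\eta$ and uniformly bounded on $\cX$ and on $\cY^0$. The field $\bw$ in \eqref{g} is
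\[
\bw=\cR\big((P-\underline P)\underline\bg+P\bD\phi^L\big).
\]
So $\bg-\underline\bg$, $\bj-\underline\bj$, $\mathsf u-\ub_i$ and $\mathsf w$ are holomorphic with values in $\cX$, linear in $u$, and bounded by $C\|u\|$. By uniqueness they do not depend on $\eta_*$, and they commute with translations and conjugation. By Step 1, the maps $B-\underline B$ are holomorphic with values in $H^s$, and bounded by $C\|u\|^2$.

\paragraph{Step 5} \emph{The mass fluxes.} Let $\bj'\in L^2$ satisfy \eqref{div}, and let $Q=A^{-1}\nabla\cdot\int_{-1}^{z_j}j'_X\,dz$. Clearly $|\hat Q|^2\lesssim\int|\hat\bj'|^2dz$. Also $\sqrt\mu AQ=-j'_z(z_j)$, and
\[
|\hat j'_z(z_j)|^2\le2\int|\hat j'_z||\partial_z\hat j'_z|\,dz\le2\sqrt\mu|k|\int|\hat\bj'|^2dz .
\]
Together these give
\begin{equation}\label{flux}
\omega|\hat Q|^2\lesssim\int_{-1}^1|\hat\bj'|^2dz .
\end{equation}
With $\bj'=\bj-\underline\bj\in\cY^{1/2}$, we obtain $|\omega\mathcal Q[\eta]u|_{H^s}\lesssim\|u\|$.

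\paragraph{Step 6} \emph{Conclusion.} The maps in (i) vanish at $0$, and are holomorphic and uniformly bounded on the $r$-neighborhood of $\OO^\mu$. Cauchy's estimates bound their differentials on the $r/2$-neighborhood. This gives the Lipschitz bound for pairs of points at distance less than $r/2$, and boundedness gives it for all other pairs. This proves (i).

Cauchy's estimates also give the bounds of (ii) for $B$ and for $a=1$. For $a=1/2$, differentiate in the direction $\dot\eta$. By \eqref{Jp} and Step 1,
\[
\|\dot P\bg\|_{\cY^0}\lesssim\|u\|\,|\omega^{1/2}\dot\eta|_{H^s}.
\]
The field $\dot\bj=\dot P\bg+\rho^{-1}P\cR(\dot P\bg)$ obeys the same bound and satisfies \eqref{div}. Applying \eqref{flux} to it completes the proof.

\begin{thebibliography}{99}
\bibitem{ABZ} T.~Alazard, N.~Burq and C.~Zuily, \emph{Cauchy theory for the water waves system in an analytic framework}, arXiv:2007.08329.
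\bibitem{BSW} T.~Beck, P.~Sosoe and P.~Wong, \emph{Duchon--Robert solutions for the Rayleigh--Taylor and Muskat problems}, arXiv:1209.1113.
\bibitem{BCE} R.~Bianchini, M.~Coti Zelati and L.~Ertzbischoff, \emph{Ill-posedness of the hydrostatic Euler--Boussinesq equations and failure of hydrostatic limit}, arXiv:2403.17857.
\bibitem{CO} R.~Caflisch and O.~Orellana, \emph{Singular solutions and ill-posedness for the evolution of vortex sheets}, SIAM J. Math. Anal., 20 (1989).
\bibitem{D10} V.~Duch\^ene, \emph{Asymptotic shallow water models for internal waves in a two-fluid system with a free surface}, SIAM J. Math. Anal., 42 (2010); arXiv:0906.0839.
\bibitem{D12} V.~Duch\^ene, \emph{Boussinesq/Boussinesq systems for internal waves with a free surface, and the KdV approximation}, arXiv:1007.3116.
\bibitem{D14} V.~Duch\^ene, \emph{On the rigid-lid approximation for two shallow layers of immiscible fluids with small density contrast}, arXiv:1309.3115.
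\bibitem{DI} V.~Duch\^ene and T.~Iguchi, \emph{A mathematical analysis of the Kakinuma model for interfacial gravity waves. Part II: Justification as a shallow water approximation}, arXiv:2212.07117.
\bibitem{DR} J.~Duchon and R.~Robert, \emph{Global vortex sheet solutions of Euler equations in the plane}, J. Differential Equations, 73 (1988), pp.~215--224.
\bibitem{Fr} T.~Fradin, \emph{Numerical study of the sharp stratification limit towards bilayer models}, arXiv:2603.15287.
\bibitem{Gr} E.~Grenier, \emph{On the nonlinear instability of Euler and Prandtl equations}, Comm. Pure Appl. Math., 53 (2000).
\bibitem{ITT} T.~Iguchi, N.~Tanaka and A.~Tani, \emph{On the two-phase free boundary problem for two-dimensional water waves}, Math. Ann., 309 (1997).
\bibitem{KL} V.~Kamotski and G.~Lebeau, \emph{On 2D Rayleigh--Taylor instabilities}, Asymptot. Anal., 42 (2005).
\bibitem{KN} T.~Kano and T.~Nishida, \emph{Sur les ondes de surface de l'eau avec une justification math\'ematique des \'equations des ondes en eau peu profonde}, J. Math. Kyoto Univ., 19 (1979).
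\bibitem{L05} D.~Lannes, \emph{Well-posedness of the water-waves equations}, J. Amer. Math. Soc., 18 (2005).
\bibitem{L13} D.~Lannes, \emph{A stability criterion for two-fluid interfaces and applications}, Arch. Ration. Mech. Anal., 208 (2013); arXiv:1005.4565.
\bibitem{Me} G.~M\'etivier, \emph{Remarks on the well-posedness of the nonlinear Cauchy problem}, Contemp. Math., 368 (2005).
\bibitem{Mon} R.~Monjarret, \emph{Local well-posedness of the two-layer shallow water model with free surface}, arXiv:1402.3194.
\bibitem{Ni} T.~Nishida, \emph{A note on a theorem of Nirenberg}, J. Differential Geom., 12 (1977).
\bibitem{Ovs} L.~V. Ovsyannikov, N.~I. Makarenko, V.~I. Nalimov et al., \emph{Nonlinear Problems of the Theory of Surface and Internal Waves} (in Russian), Nauka, Novosibirsk, 1985.
\bibitem{SS} C.~Sulem and P.-L. Sulem, \emph{Finite time analyticity for the two- and three-dimensional Rayleigh--Taylor instability}, Trans. Amer. Math. Soc., 287 (1985).
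\bibitem{SSBF} C.~Sulem, P.-L. Sulem, C.~Bardos and U.~Frisch, \emph{Finite time analyticity for the two and three dimensional Kelvin--Helmholtz instability}, Comm. Math. Phys., 80 (1981).
\end{thebibliography}

\end{document}
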